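\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Exact phase boundary and universal condensate\\ in nonlinear fitness networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growing network in which a node of fitness $\eta$ and degree $k$ attracts links in proportion to $\eta k^\gamma$, for any fitness law and any number $m$ of links per node. For $\gamma<1$ we prove a dichotomy. Almost surely, the share of the most connected node tends to zero if $\eta^{1/(1-\gamma)}$ has finite mean, and has upper limit one otherwise. We also give a necessary and sufficient condition for this share to vanish in probability. If the density of energy levels has an exponential tail of width $T_0$, the critical temperature is $T_C=T_0/(1-\gamma)$. At $T_C$ the largest degree at time $t$, divided by $mt/\ln t$, has a standard Fr\'echet limit. Below $T_C$ the links are divided among infinitely many macroscopic hubs, whose shares have a limit law depending only on $\gamma$ and $T/T_C$.
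\end{abstract}

\section{Introduction}

A system condenses when a vanishing fraction of its states holds a finite fraction of its mass. The Bose gas and the zero-range process~\cite{EH} are standard examples. In a growing network the states are nodes and the mass consists of links, and two mechanisms of condensation have been studied at length.

In the nonlinear model~\cite{KRL}, a node of degree $k$ receives a new link with probability proportional to $k^\gamma$. There is no condensate for $\gamma<1$, while one node takes almost every link for $\gamma>1$; see~\cite{RTV,OS} for proofs. In the fitness model~\cite{BB} the kernel is $\eta k$, with $\eta=e^{-\varepsilon/T}$ and a random energy $\varepsilon$. Its Bose--Einstein transition was proved in~\cite{BCDR,DO}. For bounded fitness with a regularly varying tail, the share of the largest node nevertheless vanishes in probability~\cite{DMM}.

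Su, Zhang and Zhang~\cite{SZZ} combined the two mechanisms in the kernel $\eta k^\gamma$. They simulated networks of $10^3$ nodes for one energy law, and drew a phase diagram in the $(\gamma,T)$ plane from the sign of a chemical potential.

Later work covers parts of this plane. For trees with a general kernel, Iyer~\cite{Iyer} found the degree distribution under a Malthusian condition. He conjectured that almost all nodes are leaves when the series defining the Malthusian parameter always diverges, and proved this for affine kernels. For superlinear trees, Refs.~\cite{IL,Lod} give conditions for a node of infinite degree to appear. Closest to our results is the work of Lodewijks and Ortgiese, who obtained limit laws for the largest degree when $\gamma=0$~\cite{LO1} and when fitness is additive~\cite{LO2}. That degree is of linear order for sufficiently heavy power-law tails. In both of their models the partition function is an explicit function of the fitnesses. For $0<\gamma<1$ it depends on the degrees, so the hubs feed back on their own growth.

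Two questions remain. For which fitness laws does sublinear attachment produce macroscopic hubs? When it does, how are the links divided among them? We answer the first for every fitness law (Theorem~\ref{th:phase}). We answer the second for exponential energy tails, at and below the critical temperature (Theorem~\ref{th:law}). To our knowledge these results on hubs are new for every $\gamma\in(0,1)$, even for trees.

\section{The nonlinear fitness network and its rate equation}

Fix an integer $m\ge1$, an exponent $\gamma\ge0$ and a temperature $T>0$. The energies $\varepsilon_i$ are independent with a common law $g$ on $\mathbb R$, and $\eta_i=e^{-\varepsilon_i/T}$. At time $1$ there is one node, of formal degree $m$. Node $t+1$ sends $m$ links, one after another, to the nodes $1,\dots,t$. Each link chooses node $i$ with probability
\[
\Pi_i=\frac{\eta_i k_i^\gamma}{\sum_{j\le t}\eta_jk_j^\gamma}.
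\]
Degrees are updated after each link, and repeated links are allowed. The partition function and the chemical potential are
\[
Z_t=\sum_{i\le t}\eta_ik_i(t)^\gamma,\qquad
\mu=-T\lim_{t\to\infty}\ln\frac{Z_t}{mt}.
\]

Put $d_i(t)=(k_i(t)-m)/m$, so that $\sum_i d_i(t)=t-1$. Let $p(t)=(p_1(t),p_2(t),\dots)$ list the shares $d_i(t)/t$ in decreasing order, followed by zeros. Then $k_{\max}/mt=p_1(t)+1/t$. We call the network \emph{fluid} if, almost surely (a.s.),
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\frac1t\sum_{i\le t}d_i(t)\mathbf 1\{d_i(t)>K\}=0 .
\]
We call it \emph{completely condensed} if a.s.\ only $o(t)$ nodes have $d_i(t)>0$.

Unless stated otherwise, $0\le\gamma<1$. We write
\[
q=\frac1{1-\gamma},\qquad X_i=\eta_i^q,\qquad S_t=\sum_{i\le t}X_i,\qquad L(x)=\E\min(X,x),
\]
and call $X_i$ the \emph{weight} of node $i$. The letter $C$ denotes a finite constant and $B$ an a.s.\ finite random constant. Both may change from line to line. Finally, $\ell(s)=1+\ln(1/s)$.

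\subsection*{A clock for the network}

We use the embedding of Athreya and Karlin~\cite{AK}. Let $Y_i$ be independent birth processes, independent of the energies, which start at $m$ and jump from $k$ to $k+1$ at rate $ck^\gamma$, where $c=qm^{1/q}$. Node $i$ is born at clock time $\tau_i$ and has degree $Y_i(\eta_i(u-\tau_i))$ at clock time $u\ge\tau_i$. Here $\tau_1=0$, and $\tau_{t+1}$ is the time of the $mt$-th jump in the whole system. By lack of memory, the degrees at the times $\tau_t$ are those of the network.

The waiting times between jumps, multiplied by the total rate, are independent unit exponentials. The total rate increases. So for fixed $s\in(0,1)$ and $j=\lceil st\rceil$, a.s.,
\begin{equation}\label{wait}
(1+o(1))\frac{m(t-j)}{cZ_t}\le\tau_t-\tau_j\le(1+o(1))\frac{m(t-j)}{cZ_j}.
\end{equation}

Define the \emph{mass} of node $i$ and the total mass by
\begin{equation}\label{mass}
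y_i(t)=X_i(\tau_t-\tau_i)^q,\qquad A_t=\sum_{i\le t}y_i(t).
\end{equation}
With $D_i(y)=(Y_i(y^{1/q})-m)/m$ we have the exact identity $d_i(t)=D_i(y_i(t))$.

\begin{lemma}\label{lem:one}
For every $\delta>0$, the variable $R^\delta=\sup_{y\ge0}(|D(y)-y|-\delta y)$ has finite moments of all orders.
\end{lemma}

\begin{proof}
The time $H_k$ at which $Y$ reaches $k$ is a sum of independent exponentials with bounded means, and $h_k=\E H_k\sim(k/m)^{1/q}$. Each cumulant of $H_k$ is $O(h_k)$, so $\E(H_k-h_k)^{2r}=O(h_k^r)$ for every integer $r\ge1$. Hence, for $\delta'\in(0,1)$, the probability of $|mH_k^q/k-1|>\delta'$ decays faster than any power of $k$. The last index $K$ at which this inequality holds therefore has all moments.

Now $D(y)=k/m-1$ for $H_k^q\le y<H_{k+1}^q$. If $k>K$ and $\delta'$ is small, this gives $|D(y)-y|\le\delta y+C$. If $k\le K$, both $D(y)$ and $y$ are at most $2(K+1)$.
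\end{proof}

Since $y_i\le2d_i+2R_i^{1/2}$, the strong law gives $A_t\le Bt$. Keeping only the first $j$ terms of $A_t$, we get
\begin{equation}\label{clock}
(\tau_t-\tau_j)^q\le A_t/S_j\le Bt/S_j\qquad(j\le t).
\end{equation}
Also $\tau_t-\tau_i\le(\tau_j-\tau_i)_++(\tau_t-\tau_j)$. Minkowski's inequality thus gives, for $I\subset\{1,\dots,t\}$ and $j\le t$,
\begin{equation}\label{mink}
\Big(\sum_{i\in I}y_i(t)\Big)^{1/q}\le A_j^{1/q}+(\tau_t-\tau_j)\Big(\sum_{i\in I}X_i\Big)^{1/q}.
\end{equation}

\begin{lemma}\label{lem:rate}
If $\E X=\infty$, the network is completely condensed and, a.s.,
\[
Z_t/t\to\infty,\qquad \sum_{i\le t}|d_i(t)-y_i(t)|=o(t),\qquad A_t/t\to1 .
\]
\end{lemma}

\begin{proof}
As $S_j/j\to\infty$, Eq.~\eqref{clock} gives $\tau_t-\tau_{\lceil st\rceil}\to0$ for every $s\in(0,1)$. By \eqref{wait}, $Z_t/t\to\infty$. Next fix $a>0$. For any $x$ and large $t$, a node with $\eta_i(\tau_t-\tau_i)>a$ must have $i<st$ or $\eta_i>x$. So there are $o(t)$ such nodes. Any other node with $d_i(t)>0$ has $Y_i(a)>m$, an event whose probability vanishes as $a\to0$. This proves complete condensation.

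In the same way only $o(t)$ nodes have $y_i(t)>a$, and
\[
\sum_{i\le t}|d_i-y_i|\le\sum_{i\le t}(D_i(a)+a)+\delta A_t+\sum_{i:\,y_i>a}R_i^\delta .
\]
For every $x$ the last sum is at most $o(t)+\sum_{i\le t}R_i^\delta\mathbf 1\{R_i^\delta>x\}$, so it is $o(t)$. Divide by $t$, let $t\to\infty$, and then let $a,\delta\to0$.
\end{proof}

Thus, when $\E X=\infty$, the network obeys the integrated rate equation
\begin{equation}\label{rate}
\sum_{i<t}X_i(\tau_t-\tau_i)^q=t-1
\end{equation}
up to an error $o(t)$. It contains the actual weights, with no average over $g$.

\subsection*{Two properties of the rate equation}

The first property is a maximum principle, which controls the effect of the error.

\begin{lemma}\label{lem:stab}
Let $\tau,\tau'$ be nondecreasing sequences that agree up to index $J\le n$. Define $y,A$ and $y',A'$ by \eqref{mass}, using the same nonnegative weights, with $S_J>0$. If $|A_t-A'_t|\le\Delta$ for all $t\le n$, then
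\[
\|y(n)-y'(n)\|_1\le2q\,(A_n+A'_n)^\gamma\,(\Delta S_n/S_J)^{1/q}.
\]
\end{lemma}

\begin{proof}
Suppose $h=\max_{t\le n}(\tau_t-\tau'_t)$ is positive and is attained at $t$. Then $\tau_t-\tau_i\ge\tau'_t-\tau'_i$ for all $i\le t$, and the difference equals $h$ for $i\le J$. Since $(a+h)^q\ge a^q+h^q$, we get $\Delta\ge S_Jh^q$. By symmetry, $|\tau_t-\tau'_t|\le(\Delta/S_J)^{1/q}$ for all $t\le n$. Hence
\[
|y_i(n)^{1/q}-y'_i(n)^{1/q}|\le2(\Delta X_i/S_J)^{1/q}.
\]
Now use $|a^q-b^q|\le q\max(a,b)^{q-1}|a-b|$ and H\"older's inequality.
\end{proof}

The second property identifies the clock when the weights do average out.

\begin{lemma}\label{lem:prof}
Let $M$ be continuous, zero on $(-\infty,0]$ and strictly increasing on $[0,\infty)$. Let $f:(0,1]\to[0,\infty)$ be nonincreasing, with $f(1)=0$ and
\begin{equation}\label{prof}
\int_0^rM(f(s)-f(r))\,ds=r\qquad(0<r\le1).
\end{equation}
Then $f(s)=\lambda^{-1}\ln(1/s)$, where $\lambda>0$ is determined by $\int e^{-\lambda a}\,dM(a)=1$.
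\end{lemma}

\begin{proof}
For $v\ge0$ put $\varphi(v)=\int_0^1M(f(s)-v)\,ds$. This function is continuous, tends to zero, and is strictly decreasing where it is positive. Also $\varphi(f(r))=r$, and in particular $\varphi(0)=1$. So $f(r)>v$ exactly when $r<\varphi(v)$. Fubini's theorem gives
\[
\varphi(v)=\int_0^\infty\varphi(v+a)\,dM(a)\qquad(v\ge0).
\]
For an atomless measure $dM$, the Lau--Rao theorem~\cite{LR} says that every nonzero continuous nonnegative solution of this equation is $\varphi(0)e^{-\lambda v}$, with $\int e^{-\lambda a}dM(a)=1$. The claim follows from $\varphi(f(r))=r$.
\end{proof}

\section{Exact results and discussions}

\subsection*{The phase boundary}

Recall that $L$ is \emph{slowly varying} if $L(ax)/L(x)\to1$ as $x\to\infty$, for every $a>0$.

\begin{theorem}\label{th:phase}
Let $g$, $T$ and $m$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\gamma<1$ and $\E X<\infty$, the network is fluid and $k_{\max}/mt\to0$ a.s. The limit $\mu$ exists a.s.\ and is the unique solution of
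\begin{equation}\label{mu}
\frac1m\int g(d\varepsilon)\sum_{k\ge m}\ \prod_{j=m}^k\frac1{1+j^{-\gamma}e^{(\varepsilon-\mu)/T}}=1 .
\end{equation}
\item[(b)] If $\gamma<1$ and $\E X=\infty$, the network is completely condensed, $\mu=-\infty$, and $\limsup_t k_{\max}/mt=1$ a.s.
\item[(c)] If $\gamma<1$, then $k_{\max}/mt\to0$ in probability if and only if $L$ is slowly varying.
\item[(d)] If $\gamma>1$, the network is completely condensed and $\mu=-\infty$.
\end{enumerate}
\end{theorem}

The main statements are (b) and (c). For $m=1$, Eq.~\eqref{mu} is the Malthusian equation of~\cite{Iyer}. Part (d) is a simple consequence of the explosion used in~\cite{OS,IL}.

\begin{proof}
(a) By \eqref{clock}, $\tau_{2j}-\tau_j\le B$ for all $j$. Summing over successive doublings gives
\[
f_t(s):=\tau_t-\tau_{\lceil st\rceil}\le B\ell(s).
\]
Hence $d_i(t)\le BV_i\,\ell(i/t)^q$, where the $V_i=X_i+R_i^1$ are i.i.d.\ and integrable. Summation by parts gives
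\begin{equation}\label{old}
\frac1t\sum_{i\le\delta t}d_i(t)\le B\sup_j\frac{V_1+\dots+V_j}{j}\int_0^\delta\ell(s)^q\,ds,
\end{equation}
which tends to zero with $\delta$. For $i>\delta t$ we have $d_i(t)\le B\ell(\delta)^qV_i$. The strong law for $V_i\mathbf 1\{V_i>x\}$ now shows that the network is fluid. This implies $p_1(t)\to0$.

By Lemma~\ref{lem:one}, $M(a)=\E D(Xa_+^q)$ is at most $C(1+a_+^q)$, and it satisfies the hypotheses of Lemma~\ref{lem:prof}. Fix an outcome for which the strong law holds for $D_i(X_ia^q)$ at every rational $a\ge0$. By Helly's theorem, every subsequence of $(f_t)$ has a further subsequence with a pointwise limit $f\le B\ell$. Take $j=\lceil rt\rceil$ in the identity
\[
\sum_{i\le j}D_i\big(X_i(\tau_j-\tau_i)^q\big)=j-1
\]
and divide by $t$. Cut the range $i/t\in(\delta,r]$ into short intervals, and on each one bound $\tau_j-\tau_i$ by its values at the ends. As the $D_i$ are monotone, this part of the sum lies asymptotically between the lower and upper Riemann sums of $M(f(s)-f(r))$. The rest is controlled by \eqref{old}. So $f$ satisfies \eqref{prof}, and $f_t(s)\to\lambda^{-1}\ln(1/s)$.

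Letting $s\uparrow1$ in \eqref{wait} gives $Z_t/mt\to\lambda/c$, that is, $\lambda/c=e^{-\mu/T}$. Finally,
\[
1=\int e^{-\lambda a}dM(a)=\frac1m\sum_{k\ge m}\E e^{-\lambda H_{k+1}/\eta}
=\frac1m\sum_{k\ge m}\E\prod_{j=m}^k\frac{c\eta j^\gamma}{c\eta j^\gamma+\lambda},
\]
which is \eqref{mu}.

(b) By Lemma~\ref{lem:rate}, only the upper limit needs proof. Fix an integer $N\ge2$. Apply \eqref{mink} with $I=\{i\le t:i\ne j\}$ and $(\tau_t-\tau_j)^q\le A_t/X_j$. Together with Lemma~\ref{lem:rate}, this shows that
\begin{equation}\label{dom}
j\le\frac tN\ \text{ and }\ S_t-X_j\le\frac{X_j}N\quad\Longrightarrow\quad p_1(t)\ge1-\frac{2^q}N-o(1).
\end{equation}
It suffices to show that a.s.\ $S_{Nj}-X_j\le X_j/N$ for infinitely many $j$. This is a variant of classical results on sums with infinite mean~\cite{Kes,Eri}, and we prove it directly.

The function $b(x)=x/L(x)$ is nondecreasing, and $\E b(X)=\infty$. Indeed, otherwise $b(x)\Prob(X>x)\to0$, so that $U(x):=\E[X;X\le x]\sim L(x)$. Then $\int^\infty dU/U<\infty$, which is impossible because $U$ is unbounded.

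Given $K$ and $n$, let $J$ be the first $j\ge n$ with $b(X_j)\ge Kj$. It is finite by the second Borel--Cantelli lemma. Given $J=j$ and $X_j=x$, the other weights are independent and stochastically no larger than $X$. Truncating them at $x$ and using Markov's inequality,
\[
\Prob\big(S_{Nj}-X_j>x/N\mid J=j,\,X_j=x\big)\le N^2jL(x)/x\le N^2/K .
\]
Since $K$ is arbitrary, a suitable $j\ge n$ exists a.s., for every $n$.

(c) By (a) we may assume $\E X=\infty$. Put $X_t^*=\max_{i\le t}X_i$. We use the following known facts (\cite{OB} and \cite[Secs.~8.8, 8.15]{BGT}). The ratio $X_t^*/S_t$ tends to zero in probability if and only if $L$ is slowly varying. In that case $S_t/a_t\to1$ in probability, for a sequence $a_t$ that is regularly varying with index one.

Suppose $L$ is slowly varying, and let $j=\lceil\delta t\rceil$. By \eqref{mink} with $I=\{i\}$ and by \eqref{clock},
\[
\max_iy_i(t)^{1/q}\le A_j^{1/q}+(A_tX_t^*/S_j)^{1/q}.
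\]
Thus $p_1(t)\le\delta+o(1)$ in probability, for every $\delta>0$.

Conversely, \eqref{mink} with $I=\{1,\dots,t\}$ and $j=\lceil t/2\rceil$ bounds $\tau_t-\tau_j$ from below. It gives
\begin{equation}\label{lower}
y_i(t)/t\ge\big((1-2^{-1/q})^q-o(1)\big)X_i/S_t\qquad(i\le\lceil t/2\rceil).
\end{equation}
If $p_1(t)\to0$ in probability, then $X^*_{\lceil t/2\rceil}/S_t\to0$ in probability. By exchangeability the same holds for $X_t^*/S_t$.

(d) Use the embedding with $c=1$. The process $Y_1$ explodes, so $(\tau_t)$ is bounded and $\tau_t-\tau_{\lceil st\rceil}\to0$. The first paragraph of the proof of Lemma~\ref{lem:rate} needs nothing more.
\end{proof}

For the law $g(\varepsilon)=2\varepsilon$ on $[0,1]$ used in~\cite{SZZ}, the weights are bounded. At every temperature, that network is fluid for $\gamma<1$ and completely condensed for $\gamma>1$. In particular, the change of sign of $\mu$ reported at $\gamma=0.7$ and $T\approx3$ is not a condensation transition. The authors of~\cite{SZZ} already noticed that this sign can be unreliable. In fact, adding a constant to all energies shifts $\mu$ and leaves the network unchanged.

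\subsection*{The critical point and the condensate}

A transition at $\gamma<1$ requires energies that are unbounded below. Suppose that
\begin{equation}\label{tail}
\Prob(\varepsilon<-x)\sim C_0e^{-x/T_0}\qquad(x\to\infty),
\end{equation}
with $C_0,T_0>0$. After a shift of the energies we may take $C_0=1$. Then
\[
\Prob(X>x)\sim x^{-\rho},\qquad\rho=\frac T{T_C},\qquad T_C=\frac{T_0}{1-\gamma}.
\]
By Theorem~\ref{th:phase}, the network is fluid for $T>T_C$ and completely condensed for $T\le T_C$.

\begin{theorem}\label{th:law}
Assume \eqref{tail}, with $0\le\gamma<1$ and $m\ge1$.
\begin{enumerate}
\item[(a)] If $T=T_C$, then for every $z>0$,
\[
\Prob\Big(k_{\max}\le z\,\frac{mt}{\ln t}\Big)\longrightarrow e^{-1/z}.
\]
\item[(b)] If $T<T_C$, then $p(t)$ converges in law, in the $\ell^1$ norm, to a sequence $p$ whose law depends only on $\gamma$ and $\rho$. This law is also the limit of the ranked shares $y_i(t)/t$ for the exact solution of \eqref{rate}. Almost surely $\sum_jp_j=1$ and $p_j>0$ for all $j$. The variable $p_1$ is not constant, and its support contains $1$.
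\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Truncation at $t^{1/3}$ and Hoeffding's inequality show that a.s.\ $S_t\ge\frac14t\ln t$ for large $t$. By \eqref{clock}, $(\tau_{2j}-\tau_j)^q\le B/(1+\ln j)$ for all $j$. Sum over doublings and use $\ln t\le(1+\ln i)\ell(i/t)$. This gives
\begin{equation}\label{env}
f_t(s):=(\ln t)^{1/q}(\tau_t-\tau_{\lceil st\rceil})\le B\ell(s)^2 .
\end{equation}
Let $\nu_t$ be the measure with an atom $X_i/(t\ln t)$ at $i/t$ for each $i\le t$. Then
\begin{equation}\label{crit}
\int_{(0,r]}(f_t(s)-f_t(r))^q\,\nu_t(ds)=A_{\lceil rt\rceil}/t\longrightarrow r .
\end{equation}

The weak law $S_t/(t\ln t)\to1$ shows that $\nu_t$ converges weakly, in probability, to Lebesgue measure on $[0,1]$. Moreover, $\int\ell^{2q}d\nu_t\to\int_0^1\ell^{2q}ds$ in probability. To see this, note that $X_t^*\le t^2$ with high probability and that $L(t^2)=O(\ln t)$. After truncation at $t^2$, the contribution of $(0,\delta]$ therefore has mean at most $C\int_0^\delta\ell^{2q}ds$.

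Along any subsequence on which both convergences hold a.s., Eqs.~\eqref{env} and \eqref{crit} show that every pointwise limit of $f_t$ solves \eqref{prof} with $M(a)=a_+^q$. By Lemma~\ref{lem:prof} and monotonicity,
\[
f_t(s)^q\longrightarrow w(s):=\frac{(\ln(1/s))^q}{\Gamma(q+1)}
\]
in probability, uniformly on each interval $[\delta,1]$.

Now $y_i(t)\ln t/t=(X_i/t)f_t(i/t)^q$, and $X_t^*/t$ is tight. So for $i>\delta t$ we may replace $f_t^q$ by $w$. By independence,
\[
\Prob\Big(\max_{\delta t<i\le t}X_iw(i/t)\le zt\Big)\longrightarrow\exp\Big(-\frac1z\int_\delta^1w\,ds\Big).
\]
The older nodes are negligible as $\delta\to0$, by \eqref{env} and the union bound
\[
\Prob\Big(\max_{i\le\delta t}X_i\ell(i/t)^{2q}>zt\Big)\le\frac Cz\int_0^\delta\ell^{2q}ds .
\]
Since $\int_0^1w\,ds=1$, the variable $(\ln t/t)\max_iy_i(t)$ has the stated limit. By Lemma~\ref{lem:one}, $\max_{i\le t}R_i^\delta=o(\sqrt t)$ a.s.\ for every $\delta>0$. The same limit therefore holds with $d_i$ in place of $y_i$.
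\end{proof}

Below $T_C$ the weights do not average out, and Lemma~\ref{lem:stab} controls errors only while the network grows by a bounded factor. We must show separately that the early history is forgotten. We do so by waiting for an exceptionally fit node, whose descendants take over the network. A related takeover by one family is known as the Eve property of continuous-state branching processes~\cite{DL}.

\begin{proof}[Proof of (b)]
We write $n$ for the final size. By Lemma~\ref{lem:rate} it suffices to study $y(n)/n$, because ranking does not increase $\ell^1$ distances. We use the standard fact that $S_n/n^{1/\rho}$ converges in law to a positive stable variable.

\emph{Step 1: an exceptional node.} Fix $\delta\in(0,1)$ and an integer $K\ge2$, to be chosen in Step 3. Then fix $a\in(0,\delta)$ with $(a/\delta)^{1/K}\le\delta$. Let
\[
J=\min\{j\ge an:\ X_j>(Kj)^{1/\rho}\}.
\]
For $s\ge a$ we have $\Prob(J>sn)\to(a/s)^{1/K}$. In particular, $\limsup_n\Prob(J>\delta n)\le\delta$. Given $J$, the ratio $X_J/(KJ)^{1/\rho}$ has limiting tail $u^{-\rho}$ on $[1,\infty)$. So $x:=X_J/n^{1/\rho}$ converges in law to a positive finite variable, whose law depends only on $\rho$, $K$ and $a$.

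The weights after $J$ are i.i.d.\ copies of $X$. They are independent of the \emph{past}, by which we mean $J$ and $(X_i,\tau_i)_{i\le J}$.

\emph{Step 2: a branching continuation.} Let $G_1<G_2<\cdots$ be an independent unit Poisson process. Put $\tau'_i=\tau_i$ for $i\le J$, and define $\tau'_t$ for $t>J$ recursively by
\[
A'_t=\sum_{i<t}X_i(\tau'_t-\tau'_i)^q=A_J+G_{t-J}.
\]
By Lemma~\ref{lem:rate} and the strong law, $\max_{t\le n}|A_t-A'_t|/n\to0$ in probability. The ratio $S_n/S_J\le S_n/S_{\lceil an\rceil}$ is tight. Lemma~\ref{lem:stab} gives $\|y(n)-y'(n)\|_1/n\to0$ in probability.

The primed system has the law of the following branching process. From clock time $\tau_J$ on, each node $i$ independently has children at the points of a Poisson process, whose intensity is the time derivative of its mass $X_i(u-\tau'_i)^q$. Each child receives a fresh weight. Indeed, in that process the increments of the total mass between births are unit exponentials, independent of each other and of the weights.

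Colour node $J$ and its descendants red. Colour the older nodes and the rest of their descendants blue. Given the past, the two families are independent, and we let each run until its own explosion.

\emph{Step 3: the red family explodes first.} Put $\alpha=(1/\rho-1)/q>0$. The constants in this step do not depend on $K$ or $a$.

Number the red nodes by order of birth, and let $W_j$ be the sum of the first $j$ red weights. The tail assumption gives $\E e^{-uX}\le\exp(-\min(u^\rho,1)/C)$. Since $X_J\ge1$, for $j\ge2$ we have
\[
\E[W_j^{-1}\mid\text{past}]\le\int_0^\infty e^{-u}(\E e^{-uX})^{j-1}du\le Cj^{-1/\rho}.
\]
The values of the red mass at the births of new red nodes form a unit Poisson process $(G^{\rm r}_j)$, independent of the weights. As in \eqref{clock}, the time between the births of red nodes $j<j'$ is at most $(G^{\rm r}_{j'}/W_j)^{1/q}$. Apply this to the pair $(1,KJ)$ and to the pairs $(2^lKJ,2^{l+1}KJ)$, $l\ge0$. Let $\zeta$ be the time from $\tau_J$ to the red explosion. By Jensen's inequality,
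\begin{equation}\label{red}
\E[\zeta\mid\text{past}]\le\Big(\frac{KJ}{X_J}\Big)^{1/q}+C\sum_{l\ge0}(2^lKJ)^{-\alpha}\le C(KJ)^{-\alpha}.
\end{equation}

Let $\theta$ be the time the blue family needs to produce $J$ new nodes, and let $W$ be its total weight at that moment. During this time the blue mass grows from $(1+o(1))J$ to $(2+o(1))J$, with errors in probability. The argument for \eqref{mink} gives
\[
\theta\ge(2^{1/q}-1-o(1))\,(J/W)^{1/q}.
\]
Given $J$, the blue weights are independent and stochastically no larger than $X$, and $W$ contains fewer than $2J$ of them. As $L(u)\le Cu^{1-\rho}$, truncation and Markov's inequality give $\Prob(W>vJ^{1/\rho})\le Cv^{-\rho}$. With \eqref{red}, this yields for every $v>0$
\[
\limsup_n\Prob(\zeta\ge\theta)\le C\big(v^{-\rho}+v^{1/q}K^{-\alpha}\big).
\]
Choose $v$, and then $K$, so that the right side is at most $\delta$.

Let $\mathbf r$ be the vector of red masses at the moment when their sum is $n$. Suppose that $J\le\delta n$ and $\zeta<\theta$. Then $\tau'_n<\tau_J+\zeta<\tau_J+\theta$. Outside an event of vanishing probability, the blue mass at $\tau'_n$ is at most $3\delta n$ and the total mass is within $\delta n$ of $n$. The red mass is then within $4\delta n$ of $n$. Every red mass increases with time, so
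\begin{equation}\label{forget}
\limsup_n\Prob\big(\|y'(n)-\mathbf r\|_1>7\delta n\big)\le2\delta .
\end{equation}

\emph{Step 4: the red family has a limit.} Divide masses by $n$ and weights by $n^{1/\rho}$, and rescale the clock so that \eqref{mass} still holds. The vector $\mathbf r/n$ is determined by $x$ and the points $(s_j,x_j)$, where $s_j\le1$ is the red mass at the birth of the $j$-th descendant and $x_j$ is its weight. These points form a Poisson process independent of $x$, with intensity $ds\;n\Prob(X/n^{1/\rho}\in du)$.

Fix $h>0$. Set the weights $x_j\le h$ to zero, keep the levels $s_j$, and recompute the birth times. Call the resulting mass vector at level one $\mathbf r^h$. Its ranked version is a continuous function of $x$ and the finitely many points with $x_j>h$, since each birth time solves a continuous, strictly increasing equation. These points converge in law to a Poisson process of intensity $ds\,\rho u^{-\rho-1}du$ on $(0,1]\times(h,\infty)$. So the ranked $\mathbf r^h$ converges in law.

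The discarded weight $w_h$ has mean at most $Ch^{1-\rho}$. All ages in the truncated system are at most $x^{-1/q}$. Restoring the weights while keeping the recomputed times therefore changes the masses by at most $w_h/x$ in total, at every level. Apply Lemma~\ref{lem:stab} with $J=1$, $\Delta=w_h/x$, and a last node of weight zero at level one. This gives
\[
\|\mathbf r/n-\mathbf r^h\|_1\le\frac{w_h}x+2q\Big(2+\frac{w_h}x\Big)^\gamma\Big(\frac{w_h\,(x+\sum_jx_j)}{x^2}\Big)^{1/q}.
\]
The variables $x$, $1/x$ and $\sum_jx_j$ are tight. Hence the right side tends to zero in probability as $h\to0$, uniformly in large $n$. The Prokhorov metric on laws on $\ell^1$ is complete, so the ranked $\mathbf r/n$ converges in law. Its limit $Q$ depends only on $\gamma$, $\rho$, $K$ and $a$.

\emph{Step 5: conclusion.} By Step 2 and \eqref{forget}, the law of $p(n)$ is within Prokhorov distance $8\delta$ of $Q$ for all large $n$. As $\delta$ is arbitrary, these laws form a Cauchy sequence and converge. Two networks with the same $\gamma$ and $\rho$ can be treated with the same $K$ and $a$, so they have the same limit.

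We used only two properties of the clock: $A_t/t\to1$, and the independence of $X_t,X_{t+1},\dots$ from $(X_1,\dots,X_{t-1},\tau_1,\dots,\tau_t)$. The exact solution of \eqref{rate} has both, so it too has this limit.

Convergence in $\ell^1$ gives $\sum_jp_j=1$. The $j$-th largest of the first $\lceil t/2\rceil$ weights is of order $t^{1/\rho}$ in probability, as is $S_t$. By \eqref{lower}, $p_j>0$ a.s.

Finally, for $N\ge2$ the events $\{S_t-X_j\le X_j/N\}$, $j\le t/N$, are disjoint. For any $v>0$, each has probability at least
\[
\Prob(X>Nvt^{1/\rho})\,\Prob(S_{t-1}\le vt^{1/\rho}),
\]
which is of order $1/t$ for fixed large $v$. By \eqref{dom}, $\Prob(p_1\ge1-2^q/N)>0$ for every $N\ge2$. Since $p_1<1$ a.s., it is not constant.
\end{proof}

\section{Conclusions}

We have located the condensed phase of the nonlinear fitness network for every $\gamma\ne1$, every energy law and every $m$. For sublinear attachment, fitness and nonlinearity determine the phase through the single variable $\eta^{1/(1-\gamma)}$. Condensation is signalled by the divergence of $\mu$. When it occurs it is complete, whereas the Bose--Einstein condensate at $\gamma=1$ with bounded fitness holds only part of the links.

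For an exponential energy tail there are three regimes. Above $T_C=T_0/(1-\gamma)$ the network is fluid. At $T_C$ it is completely condensed and the largest share is typically of order $1/\ln t$, although one node holds almost all links at infinitely many times. Below $T_C$ the links are divided among infinitely many macroscopic hubs, according to a random and universal law. We have characterized that law through the rate equation \eqref{rate}; we do not know a closed form for it when $0<\gamma<1$.

\end{document}
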